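\documentclass[12pt,oneside]{amsart}
\usepackage{amssymb}
\usepackage[a4paper,text={160mm,235mm},centering]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theoremalpha}{Theorem}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{convention}{Convention}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\SO}{SO}

\begin{document}

\title[Calegari spheres bound disk bundles]
{Calegari's homotopy 4-spheres from fibered knots bound disk bundles over the 3-ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cha and Kim proved that the homotopy 4-spheres which Calegari built from fibered knots are diffeomorphic to~$S^4$.
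We give a short proof, by showing that each of them is the boundary of a 2-disk bundle over the 3-ball.
The proof uses Laudenbach's theorem on mapping classes of connected sums of $S^1\times S^2$, and it needs neither a comparison of 5-dimensional handlebodies nor Gluck twists.
As an application, we identify the binding of the open book of a Calegari sphere with the spin of the given knot.
\end{abstract}

\maketitle

\section{Introduction}

In 2009, Calegari proposed a family of test cases for the smooth 4-dimensional Poincar\'e conjecture~\cite{Cal}.
The input is a fibered knot of genus $g$ in~$S^3$, whose monodromy acts on the free group of rank $n=2g$.
One realizes this action by a diffeomorphism of the connected sum $n(S^1\times S^2)$, forms the mapping torus, and does surgery on the circle swept out by the basepoint.
The result is a homotopy 4-sphere, called a \emph{Calegari sphere} (see Definition~\ref{def:calegari}).
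The knot does not determine the diffeomorphism, which can be altered by twists along 2-spheres.

Calegari asked whether these homotopy spheres are standard, and Cha and Kim showed that they are~\cite[Theorem~A]{CK}.
The purpose of this note is to give a simpler proof of their theorem.

\begin{theoremalpha}[Cha--Kim]\label{thm:main}
Every Calegari sphere associated with a fibered knot in $S^3$ is diffeomorphic to~$S^4$.
\end{theoremalpha}

\subsubsection*{Comparison with the proof of Cha and Kim}

The only earlier proof known to us is that of~\cite{CK}, which runs as follows.
Using Laudenbach's theorem and mapping classes of 3-dimensional handlebodies, a Calegari sphere is written as the double of a contractible 4-manifold.
It therefore bounds a 5-dimensional handlebody.
This is compared with a handle decomposition of $D^5$ obtained from the knot.
The attaching circles are isotopic but their framings may differ, so the two boundaries are related by Gluck twists on a link of 2-spheres.
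These spheres are recognized as doubles of ribbon disks.
The twists are then removed by a multi-component version of Melvin's theorem~\cite{Mel}.

We keep Laudenbach's theorem, and we replace all the later steps by the fact that a vector bundle over a ball is trivial.

\subsubsection*{Methods of the proof}

Let $S$ be the fiber of the knot, $h$ its monodromy, and $\Delta\subset\C$ the unit disk.
The boundary of $S\times\Delta$ is $n(S^1\times S^2)$.
We observe that every diffeomorphism allowed in Calegari's construction is isotopic to one of the form
\[
  (x,z)\longmapsto \bigl(h(x),\,u(x)z\bigr), \qquad u\colon S\to S^1 .
\]
This formula defines an automorphism of the disk bundle $S\times\Delta\to S$.
So we can form the mapping torus and attach a 2-handle in the total space and in the base simultaneously.
The base becomes a 3-ball, and the total space becomes a disk bundle over it whose boundary is the Calegari sphere.

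Several ingredients have appeared before.
The case $u=1$ is the classical fibration of a spun knot; see \cite{AS} and \cite[Section~6]{LM}.
The idea of undoing a twist by rotating the spinning disk goes back to Gluck~\cite{Glu}.
Larson and Meier studied twists along the spheres obtained by spinning arcs in~$S$.
They regard them as Gluck twists, and show that the spun knot is unchanged when the half-spun arc is an unknotted disk in~$D^4$~\cite{LM}.
Our 3-ball, and its product with a 2-disk, are those of~\cite[Section~3]{CK}, where sphere twists are also realized by rotations of a disk.
What we add is to treat all the twists together as the clutching function $u$ of one disk bundle over this ball.

Like the proof in~\cite{CK}, ours depends on the surface~$S$.
It makes no claim about the analogous homotopy spheres built from automorphisms that do not come from fibered knots.

\subsubsection*{Application to spun knots}

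A Calegari sphere comes with an open book decomposition whose binding is a 2-sphere, and our proof identifies this 2-knot.
Given a knot $K\subset S^3$, let $(B,a)$ be the ball and arc that remain when a small ball centered on $K$ is removed from $(S^3,K)$.
Artin's \emph{spin} of $K$ is the 2-knot $\partial(a\times\Delta)$ in $\partial(B\times\Delta)=S^4$~\cite{Art}.

\begin{theoremalpha}\label{thm:spin}
A Calegari sphere associated with a fibered knot $K$ admits a diffeomorphism to $S^4$ that carries its binding to the spin of~$K$.
\end{theoremalpha}

\begin{proof}
By Lemmas~\ref{lem:monodromy} and~\ref{lem:bundle} below, the Calegari sphere is the boundary of a disk bundle $\pi\colon W\to B$, and its binding is the boundary of $\pi^{-1}(a)$.
A trivialization of the bundle carries $(W,\pi^{-1}(a))$ to $(B\times\Delta,\,a\times\Delta)$.
\end{proof}

Section~\ref{sec:construction} contains the definitions and the statement of Laudenbach's theorem.
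Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}.

\section{Calegari's construction and sphere twists}\label{sec:construction}

\begin{convention}
Manifolds and maps are smooth, and corners are rounded (see Remark~\ref{rem:corners}).
A map \emph{fixes} a set if it restricts to the identity on it.
We write $I=[0,1]$.
\end{convention}

Let $X$ be a compact manifold, and let $A\subset\partial X$ be a compact submanifold of codimension zero.
For a diffeomorphism $\varphi$ of $X$ that fixes~$A$, put
\[
  T(\varphi)=X\times I/(x,0)\sim(\varphi(x),1),
  \qquad
  \Sigma(\varphi,A)=T(\varphi)\cup_{A\times S^1}(A\times D^2).
\]
When $A=\partial X$ we write $\Sigma(\varphi)$.
This is the open book with page~$X$, monodromy~$\varphi$ and binding $\partial X\times 0$.
Up to a diffeomorphism preserving the binding, it is unchanged if $\varphi$ is isotoped rel $\partial X$ or conjugated by a diffeomorphism.

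A fibered knot $K\subset S^3$ of genus $g$ is the binding of an open book $S^3=\Sigma(h)$.
Here the fiber $S$ is a compact oriented surface of genus $g$ with connected boundary, and the monodromy $h\colon S\to S$ fixes a collar of~$\partial S$.
Let $M_n$ be the complement of an open 3-ball in $n(S^1\times S^2)$.
We take the basepoints of $S$ and $M_n$ on their boundaries.

\begin{definition}[\cite{Cal}; see {\cite[Section~2]{CK}}]\label{def:calegari}
Let $K$, $S$ and $h$ be as above, and let $n=2g$.
Let $f$ be a diffeomorphism of $M_n$ that fixes~$\partial M_n$.
Suppose that $\iota\circ f_*=h_*\circ\iota$ for some isomorphism $\iota\colon\pi_1(M_n)\to\pi_1(S)$.
Then $\Sigma(f)$ is a \emph{Calegari sphere associated with~$K$}.
\end{definition}

Let $R$ be a 2-sphere in the interior of a 3-manifold, with a product neighborhood $R\times I$.
The \emph{twist along~$R$} is the identity outside $R\times I$, and it rotates the spheres $R\times t$ about a fixed axis through an angle that increases from $0$ to $2\pi$ as $t$ goes from $0$ to~$1$.
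Its mapping class depends only on~$R$.

In the surgery description of the introduction, changing the framing composes $f$ with the twist along a sphere parallel to~$\partial M_n$.
This does not change~$f_*$, so Definition~\ref{def:calegari} covers both framings.

We write $\Mod(X,Y)$ for the group of orientation preserving diffeomorphisms of $X$ that fix~$Y$, modulo isotopy rel~$Y$.
The \emph{core spheres} of $n(S^1\times S^2)$ are the spheres $\mathrm{pt}\times S^2$, one in each summand.
The following classical theorem is also an input to the proof in~\cite{CK}.
See \cite[Sections~1 and~2]{BBP} for a modern account.

\begin{theorem}[Laudenbach \cite{Lau73,Lau74}]\label{thm:laudenbach}
Let $N=n(S^1\times S^2)$, with a basepoint $*$ off the core spheres.
The natural homomorphism $\Mod(N,*)\to\Aut(\pi_1(N,*))$ is onto, and the twists along the $n$ core spheres generate its kernel.
\end{theorem}

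For $n=0$ this is Cerf's theorem~\cite{Cerf}.
We use the version for~$M_n$, which follows by a standard argument (compare \cite[Section~2]{BBP} and \cite[Section~2]{CK}).

\begin{lemma}\label{lem:relative}
The homomorphism $\Mod(M_n,\partial M_n)\to\Aut(\pi_1(M_n))$ is onto.
Its kernel is generated by the twists along the $n$ core spheres and along a sphere parallel to~$\partial M_n$.
\end{lemma}

\begin{proof}
Write $N=M_n\cup D^3$, and let $*$ be the center of~$D^3$.
Restriction to $D^3$ is a fibration from the group of orientation preserving diffeomorphisms of $(N,*)$ to the space of orientation preserving embeddings $(D^3,*)\to(N,*)$~\cite{Pal}.
The derivative at $*$ shows that the latter space is homotopy equivalent to~$\SO(3)$.
Hence there is an exact sequence
\[
  \pi_1(\SO(3))\longrightarrow\Mod(M_n,\partial M_n)\longrightarrow\Mod(N,*)\longrightarrow 1 .
\]
The generator of $\pi_1(\SO(3))$ is sent to the twist along a sphere parallel to~$\partial M_n$.
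Now apply Theorem~\ref{thm:laudenbach}.
\end{proof}

\section{Proof of the main result}\label{sec:proof}

Fix a fibered knot $K\subset S^3$ with fiber $S$ of genus $g$ and monodromy~$h$, and put $n=2g$.
We describe $M_n$ in terms of~$S$, put the monodromy of a Calegari sphere in a normal form, and then construct the disk bundle.

\subsection{A model for the page}\label{sub:model}

Divide $\partial S$ into two arcs $J$ and $J'$ with common endpoints, one of which is the basepoint~$q$.
Let
\[
  M=(S\times\partial\Delta)\cup(J'\times\Delta)\subset\partial(S\times\Delta).
\]
This is the closure of the complement of the 3-ball $J\times\Delta$ in $\partial(S\times\Delta)$.
In particular $\partial M=\partial(J\times\Delta)$.
We use $(q,0)$ as the basepoint of~$M$.

Choose disjoint properly embedded arcs $\alpha_0,\alpha_1,\dots,\alpha_n$ in~$S$, all disjoint from~$J$, such that $\alpha_1,\dots,\alpha_n$ cut $S$ into a disk and $\alpha_0$ cuts off a half-disk neighborhood of~$J$.
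Put
\[
  R_j=\partial(\alpha_j\times\Delta)\subset M .
\]
The manifold $S\times\Delta$ is a 4-ball with $n$ 1-handles attached, whose cocores are $\alpha_j\times\Delta$ for $1\le j\le n$.
So $M$ is a copy of $M_n$ with core spheres $R_1,\dots,R_n$, and $R_0$ is parallel to~$\partial M$.
Moreover, the inclusions $M\subset\partial(S\times\Delta)\subset S\times\Delta$ induce isomorphisms on~$\pi_1$.
Hence so does the projection $p\colon M\to S$.

\subsection{Monodromies are bundle maps}

For a smooth map $u\colon S\to S^1\subset\C$ that equals $1$ near~$J$, define
\[
  F_u\colon S\times\Delta\to S\times\Delta,\qquad F_u(x,z)=\bigl(h(x),\,u(x)z\bigr).
\]
This diffeomorphism fixes a neighborhood of $J\times\Delta$.
It therefore restricts to a diffeomorphism $f_u$ of $M$ that fixes~$\partial M$, and $p\circ f_u=h\circ p$.

\begin{lemma}\label{lem:monodromy}
Every Calegari sphere $\Sigma(f)$ associated with $K$ is diffeomorphic to $\Sigma(f_u)$ for some~$u$, by a diffeomorphism that preserves the binding.
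\end{lemma}

\begin{proof}
Let $\iota$ be as in Definition~\ref{def:calegari}.
By the surjectivity in Lemma~\ref{lem:relative}, there is a basepoint preserving diffeomorphism $\psi\colon M_n\to M$ with $p_*\psi_*=\iota$.
After replacing $f$ by $\psi f\psi^{-1}$, we may assume that $f$ is a diffeomorphism of $M$ with $p_*f_*=h_*p_*$.
The map $f_1$ given by the constant function $u=1$ satisfies the same equation, so $f_1^{-1}f$ acts trivially on $\pi_1(M)$.
By Lemma~\ref{lem:relative}, $f_1^{-1}f$ is isotopic rel $\partial M$ to a product of twists along $R_0,\dots,R_n$.

Thicken the arcs $\alpha_j$ to disjoint bands $\alpha_j\times I\subset S$ that miss~$J$ and meet $\partial S$ in $\partial\alpha_j\times I$.
Fix a smooth nondecreasing function $\theta\colon I\to[0,2\pi]$ that equals $0$ near~$0$ and $2\pi$ near~$1$.
Define $u_j\colon S\to S^1$ by $u_j(y,t)=e^{i\theta(t)}$ on $\alpha_j\times I$ and by $u_j=1$ elsewhere.
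Let
\[
  \tau_j\colon M\to M,\qquad \tau_j(x,z)=\bigl(x,\,u_j(x)z\bigr).
\]
This map is the identity outside $p^{-1}(\alpha_j\times I)=R_j\times I$.
The sphere $R_j\times t$ is the boundary of the solid cylinder $\alpha_j\times t\times\Delta$, and $\tau_j$ rotates it about the axis of the cylinder through the angle~$\theta(t)$.
Thus $\tau_j$ is the twist along~$R_j$.

The $\tau_j$ commute, since their supports are disjoint.
So there are integers $e_0,\dots,e_n$ such that $f$ is isotopic rel $\partial M$ to
\[
  f_1\circ\tau_0^{e_0}\circ\dots\circ\tau_n^{e_n}=f_u,
  \qquad\text{where } u=u_0^{e_0}\cdots u_n^{e_n}. \qedhere
\]
\end{proof}

\subsection{A disk bundle over the 3-ball}

Let
\[
  B=\Sigma(h,J)=T(h)\cup(J\times D^2).
\]
This is the closure of the complement of the 3-ball $J'\times D^2$ in $\Sigma(h)=S^3$, so $B$ is a 3-ball.
It meets $K$ in the arc $a=J\times 0$.

\begin{lemma}\label{lem:bundle}
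For every~$u$, the manifold $\Sigma(f_u)$ is the boundary of the unit disk bundle $\pi\colon W\to B$ of a Hermitian line bundle over~$B$.
The binding of $\Sigma(f_u)$ is the boundary of~$\pi^{-1}(a)$.
\end{lemma}

\begin{proof}
Let
\[
  W=\Sigma(F_u,\,J\times\Delta)=T(F_u)\cup(J\times\Delta\times D^2).
\]
The boundaries of the two pieces are
\begin{align*}
  \partial T(F_u)&=T(f_u)\cup(J\times\Delta\times S^1),\\
  \partial(J\times\Delta\times D^2)&=(\partial M\times D^2)\cup(J\times\Delta\times S^1),
\end{align*}
and the pieces are glued along $J\times\Delta\times S^1$.
Therefore $\partial W=T(f_u)\cup(\partial M\times D^2)=\Sigma(f_u)$.

Define $\pi\colon W\to B$ by forgetting the $\Delta$ coordinate.
Over $T(h)$, this is the disk bundle obtained from the trivial bundle over $S\times I$ by identifying the fiber over $(x,0)$ with the fiber over $(h(x),1)$ through multiplication by~$u(x)$.
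Over $J\times D^2$ it is the product bundle.
Since $u=1$ near~$J$, the first bundle is also a product near $J\times S^1$, and there the two bundles are glued by the identity.
So $\pi$ is a disk bundle with structure group~$S^1$.
Finally, $\pi^{-1}(a)=J\times\Delta\times 0$, and its boundary is the binding $\partial M\times 0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemmas~\ref{lem:monodromy} and~\ref{lem:bundle}, a Calegari sphere associated with $K$ is the boundary of the unit disk bundle $W$ of a Hermitian line bundle over the 3-ball~$B$.
Since $B$ is contractible, the bundle is trivial.
Hence $\partial W\cong\partial(D^3\times\Delta)\cong S^4$.
\end{proof}

\begin{remark}\label{rem:corners}
The corners can be rounded explicitly, in a way that is compatible with all the maps above.
Give $S$ corners at the two points of~$\partial J$.
Choose a smooth function $\lambda\colon S\to[0,1]$ that vanishes exactly on~$J'$ and has $d\lambda\neq0$ there.
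Require also that $\lambda=1$ outside the collar fixed by~$h$, and that $\lambda$ is constant in the direction normal to~$J$ near~$J$.
The rounded form of $M$ is the smooth hypersurface $\{|z|^2=\lambda(x)\}$ in $S\times\C$.
The maps $f_u$ and $\tau_j$ act on it by the same formulas as before.

Since $\lambda\circ h=\lambda$, the function $\lambda$ induces a smooth function on~$B$, which vanishes exactly on $\partial B$ and has nonzero differential there.
Then $\Sigma(f_u)$ is the hypersurface $\{|v|^2=\lambda\}$ in the line bundle of Lemma~\ref{lem:bundle}.
Identify that Hermitian bundle with $D^3\times\C$, with coordinates $(b,v)$.
Dividing $v$ by the smooth positive function $\sqrt{\lambda(b)/(1-|b|^2)}$ carries the hypersurface onto the unit sphere in $\R^3\times\C$.
\end{remark}

\end{document}
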